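\documentclass[11pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\rbar}{\overline{\rho}_\Lambda}
\newcommand{\rproj}{\overline{\rho}_\Lambda^{\,\mathrm{proj}}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
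\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ramification at $2$ and Zywina's cases of the inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zywina's theorem that $\PSL_2(\FF_\ell)$ is a Galois group over $\QQ$ for every prime $\ell$, and that so is $\PSL_2(\FF_{\ell^3})$ for every odd prime $\ell\equiv\pm2,\pm3,\pm4,\pm6\pmod{13}$. A conductor calculation at $2$ shows that the residual projective images of two weight $3$ newforms contain $\mathfrak A_4$ in every odd characteristic, after which Dickson's classification identifies them. The proof needs no information about inertia at $\ell$, no theory of inner twists, and no computer.
\end{abstract}

\maketitle

\section{Introduction}

The groups $\PSL_2(\FF_{\ell^r})$ are a long-standing test case for the problem of realizing finite groups as Galois groups over $\QQ$. Shih \cite{Shih} obtained $\PSL_2(\FF_\ell)$ whenever one of $2$, $3$, $7$ is a non-residue modulo $\ell$. Many cases with $r$ even come from the Galois representations of modular forms, cf.~\cite{Ribet75}, \cite{DV}, \cite{Dieulefait}. Zywina settled the case $r=1$ using the cohomology of an elliptic surface \cite{Zywina15}. In \cite{Zywina23} he gave a second proof with newforms of weight $3$, and also treated $r=3$ for two thirds of all primes.

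Our purpose is to give a simpler proof of the two realization theorems of \cite{Zywina23}; they are Theorems~\ref{T:prime} and \ref{T:cube} below. The argument in \cite{Zywina23}, the simplest one that we know of, has three parts. The first is an effective form of Ribet's large image theorem \cite{Ribet85}, which rests on the theorems of Deligne and Fontaine about inertia at $\ell$. The second separates $\PSL_2$ from $\PGL_2$ using the theory of inner twists. The third checks the resulting conditions by machine, with Fourier coefficients as far out as $a_{1061}$ and with separate arguments for $\ell=3,7,11$. We replace the first two parts by one observation about the prime $2$, valid for all odd $\ell$ at once. What remains of the third can be done by hand.

We write $G=\Gal(\Qbar/\QQ)$ and identify Dirichlet characters with characters of $G$. For the basic theory of newforms we refer to \cite[Chapters 5 and 6]{DS}.

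\subsection{General results}\label{SS:general}

Let $f=\sum_{n\geq1}a_nq^n$, with $q=e^{2\pi i\tau}$, be a newform of weight $k\geq2$, level $N$ and nebentypus $\varepsilon$. Let $E$ be its coefficient field and $\OO$ the ring of integers of $E$. Take a prime $\Lambda$ of $\OO$ of \emph{odd} residue characteristic $\ell$, and embed $\OO/\Lambda$ in $\FFbar_\ell$. Deligne \cite{Deligne} attaches to $f$ a continuous representation $\rho_\Lambda\colon G\to\GL_2(\OO_\Lambda)$, unramified outside $N\ell$, with
\[
\tr\rho_\Lambda(\Frob_p)=a_p,\qquad \det\rho_\Lambda(\Frob_p)=\varepsilon(p)p^{k-1}\qquad(p\nmid N\ell).
\]
By a theorem of Carayol \cite{Carayol}, the exponent of the Artin conductor of $\rho_\Lambda$ at any prime $p\neq\ell$ is the exponent of $p$ in $N$. Let $\rbar\colon G\to\GL_2(\FFbar_\ell)$ be the reduction of $\rho_\Lambda$, and let $\rproj\colon G\to\PGL_2(\FFbar_\ell)$ be the associated projective representation.

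Let $\FF_\Lambda^+$ be the subfield of $\OO/\Lambda$ generated by the $a_p$ with $p\nmid N\ell$ and $\varepsilon(p)=1$. Put
\[
u_p:=\frac{a_p^2}{\varepsilon(p)p^{k-1}}\qquad\text{and}\qquad \Phi(x):=x(x-1)(x-2)(x-4)(x^2-3x+1).
\]
Both realization theorems will come from the following, which is proved in \S\ref{S:local} and \S\ref{S:main}.

\begin{theorem}\label{T:main}
Assume that $k$ is odd, that $N$ is $32$ times an odd number, and that $\varepsilon$ is quadratic with conductor $4$ times an odd number. Assume also that either
\begin{enumerate}[\upshape(a)]
\item the degree $[\FF_\Lambda^+:\FF_\ell]$ is odd and greater than $1$, or
\item $\FF_\Lambda^+=\FF_\ell$ and $\Phi(u_p)\not\equiv0\pmod\Lambda$ for some prime $p\nmid N\ell$.
\end{enumerate}
Then $\rproj(G)$ is isomorphic to $\PSL_2(\FF_\Lambda^+)$.
\end{theorem}

Zywina's criterion for separating $\PSL_2$ from $\PGL_2$ is thus not needed for the applications. It holds for arbitrary weight and level, however, and we give it a short independent proof in \S\ref{S:criterion}. For $p\nmid N$ put $r_p:=a_p^2/\varepsilon(p)$. Let $K\subseteq E$ be the field generated by the $r_p$, and let $L$ be the field generated by their square roots. The extension $L/K$ is finite, since $\varepsilon$ takes finitely many values. Let $\lambda$ be the prime of $K$ below $\Lambda$, with completion $K_\lambda$ and residue field $\FF_\lambda$.

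\begin{theorem}[{\cite[Theorem 1.2]{Zywina23}}]\label{T:criterion}
Suppose that $\rproj(G)$ is conjugate to one of $\PSL_2(\FF_\lambda)$ and $\PGL_2(\FF_\lambda)$.
\begin{enumerate}[\upshape(i)]
\item When $k$ is odd or $[\FF_\lambda:\FF_\ell]$ is even, the first case occurs exactly when $\lambda$ splits completely in $L$.
\item When $k$ is even, $[\FF_\lambda:\FF_\ell]$ is odd and $\ell\nmid N$, the second case occurs.
\end{enumerate}
\end{theorem}

In characteristic $2$, which we have excluded, the two groups coincide and there is nothing to decide. The effective form of Ribet's theorem in \cite[\S4]{Zywina23} is neither used nor reproved here.

\begin{remark}
Forcing a large image through the local behaviour at one prime is a known idea. It appears with tame ramification in the good dihedral primes of Khare and Wintenberger \cite{KW}, which were applied to the inverse Galois problem in \cite{Wiese} and \cite{DW}. Closest to our argument is the work of Khare, Larsen and Savin \cite{KLS}. They prescribe a wildly ramified parameter at $2$ with image $(\ZZ/2\ZZ)^{2n}\rtimes\ZZ/(2n+1)\ZZ$, which is $\mathfrak A_4$ for $n=1$, and use it to get simple orthogonal groups over fields of unspecified degree.

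The primitive two-dimensional representations of dyadic Galois groups are well understood, cf.~\cite{Weil} and \cite{BH}, and we claim no novelty for Proposition~\ref{P:local} as a local statement. Our point is that Zywina's newforms already have such a component, and that this can be read off from the level and the nebentypus. The polynomial $\Phi$ comes from Serre \cite[\S2]{Serre72}, and the same test is used in \cite{Zywina23}.
\end{remark}

\subsection{Level $32$ and the groups $\PSL_2(\FF_\ell)$}\label{SS:32}

There is a newform of weight $3$, level $32$ and nebentypus $\leg{-4}{\cdot}$ that begins
\[
f=q+4iq^3+2q^5-8iq^7-7q^9+\cdots.
\]
In \S\ref{SS:ex32} we construct it and check, using only $a_3$ and $a_5$, that condition (b) of Theorem~\ref{T:main} holds for every $\ell\geq11$.

The four smaller primes are classical. For $\ell=2,3,5$ the group $\PSL_2(\FF_\ell)$ is $\mathfrak S_3$, $\mathfrak A_4$, $\mathfrak A_5$, and Hilbert realized all symmetric and alternating groups over $\QQ$. The group $\PSL_2(\FF_7)$ is the Galois group of $x^7-154x+99$ by \cite{EFM}. This gives the first theorem.

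\begin{theorem}[Zywina]\label{T:prime}
The group $\PSL_2(\FF_\ell)$ is a Galois group over $\QQ$ for every prime $\ell$.
\end{theorem}

\begin{remark}
The proof in \cite{Zywina23} uses a newform of level $27$, which also covers $\ell=7$. It is remarked there that a newform of level $32$ underlies the construction of \cite{Zywina15}. The Frobenius elements at $3$ and $5$ are also the ones used in \cite{Zywina15}.
\end{remark}

\subsection{Level $160$ and the groups $\PSL_2(\FF_{\ell^3})$}\label{SS:160}

Following \cite{Zywina23}, take a newform of weight $3$, level $160$ and nebentypus $\leg{-20}{\cdot}$. In \S\ref{SS:ex160} we show that its coefficients $a_p$ with $\varepsilon(p)=1$ lie in the cubic subfield of $\QQ(\zeta_{13})$, and that $\FF_\Lambda^+=\FF_{\ell^3}$ for every odd $\ell$ that is inert in this field. Condition (a) of Theorem~\ref{T:main} then holds, and we obtain the second theorem.

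\begin{theorem}[Zywina]\label{T:cube}
The group $\PSL_2(\FF_{\ell^3})$ is a Galois group over $\QQ$ for every odd prime $\ell\equiv\pm2,\pm3,\pm4,\pm6\pmod{13}$.
\end{theorem}

\section{The decomposition group at $2$}\label{S:local}

In this section and the next, $k$, $N$ and $\varepsilon$ are as in Theorem~\ref{T:main}. Let $D\supset I\supset P$ be a decomposition group of $G$ at $2$ and its inertia and wild inertia subgroups.

\begin{proposition}\label{P:local}
The group $\rproj(D)$ preserves no subset of $\PP^1(\FFbar_\ell)$ with one or two elements.
\end{proposition}

Let $V$ be the restriction of $\rbar$ to $D$. We must show that $V$ is not reducible, and is not induced from a character of a subgroup of index $2$.

\subsection{Conductors}

The conductor exponent of a representation $W$ of $D$ is
\[
\art(W)=\codim W^I+\sw(W),\qquad \sw(W)=\int_0^\infty\codim W^{D^v}\,dv,
\]
where the $D^v$ are the ramification groups in the upper numbering; they lie in the pro-$2$ group $P$ for $v>0$. In an $\ell$-adic or mod $\ell$ representation, $P$ acts through a finite $2$-group, so invariants under its subgroups are obtained by averaging. Hence $\sw(W)$ and $\dim W^P$ are additive in exact sequences and are unchanged by reduction modulo $\ell$.

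We view characters of local Galois groups as characters of multiplicative groups by class field theory, and $\art$ is then the usual conductor exponent. The character $\delta:=\det V$ agrees with $\varepsilon$ on $I$. Its restriction to $\ZZ_2^\times$ is therefore the non-trivial character modulo $4$:
\begin{equation}\label{E:delta}
\art(\delta)=2\qquad\text{and}\qquad\delta(-1)=-1.
\end{equation}

Let $W$ be the restriction of $\rho_\Lambda$ to $D$, over the field $E_\Lambda$. Carayol's theorem gives $\art(W)=5$. If $W^P$ were non-zero, then $W|_P$ would be $1\oplus\varepsilon|_P$, so that $\sw(W)=1$ and $\art(W)\leq3$. Hence $W^P=0$ and $\sw(W)=3$. Reducing, we get
\begin{equation}\label{E:five}
V^P=0\qquad\text{and}\qquad\art(V)=5.
\end{equation}

\subsection{Reducible case}

Suppose that $V$ has constituents $\psi_1$ and $\psi_2$ of dimension $1$. By (\ref{E:five}), both are ramified and $\art(\psi_1)+\art(\psi_2)=5$. The two exponents are thus different, and the larger is at least $3$. So $\art(\delta)=\art(\psi_1\psi_2)\geq3$, contrary to (\ref{E:delta}).

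\subsection{Induced case}

Suppose that $V$ is induced from a character $\psi$ of a quadratic extension $F/\QQ_2$. Let $\mathfrak p$ be the maximal ideal of the integers of $F$, and let $\omega$ be the quadratic character of $\QQ_2^\times$ attached to $F$. The standard formulas for the conductor and determinant of an induced representation (\cite[VI \S2]{Serre79} and \cite[\S29]{BH}), applied to the Teichm\"uller lift of $\psi$, give
\[
5=\art(\omega)+f(F/\QQ_2)\art(\psi)\qquad\text{and}\qquad\delta=\omega\cdot\psi|_{\QQ_2^\times},
\]
where $f(F/\QQ_2)$ is the residue degree. Since $5$ is odd, $F/\QQ_2$ is ramified. So $2$ generates $\mathfrak p^2$, and $\art(\omega)$ is $2$ or $3$.

If $\art(\omega)=3$, then $\art(\psi)=2$, so $\psi$ is trivial on $1+\mathfrak p^2\supseteq\ZZ_2^\times$. Therefore $\art(\delta)=3$, contrary to (\ref{E:delta}).

If $\art(\omega)=2$, then $\omega(-1)=-1$ and $\art(\psi)=3$. So $\psi$ gives a non-trivial character of $(1+\mathfrak p^2)/(1+\mathfrak p^3)$, a group of order $2$ generated by $-1$. Therefore $\psi(-1)=-1$ and $\delta(-1)=1$, again contrary to (\ref{E:delta}). This proves Proposition~\ref{P:local}. \qed

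\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{Dickson's classification}

By Dickson's theorem, cf.~\cite[Theorem 2.47]{DDT}, a finite subgroup of $\PGL_2(\FFbar_\ell)$ that preserves no set of one or two points of $\PP^1(\FFbar_\ell)$ is either isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, or conjugate to $\PSL_2(\FF)$ or $\PGL_2(\FF)$ for a finite subfield $\FF$ of $\FFbar_\ell$. By Proposition~\ref{P:local}, this applies both to $\rproj(D)$ and to
\[
H:=\rproj(G).
\]
The group $\rproj(D)$ is solvable, being a local Galois group. It is therefore isomorphic to $\mathfrak A_4$ or $\mathfrak S_4$.

\subsection{The trace field}

Let $\widetilde H$ be the inverse image of $H$ under the surjection $\SL_2(\FFbar_\ell)\to\PGL_2(\FFbar_\ell)$.

\begin{lemma}\label{L:trace}
The traces of the elements of $\widetilde H$ generate the field $\FF_\Lambda^+$.
\end{lemma}

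\begin{proof}
The group $\rproj(P)$ is a normal $2$-subgroup of $\rproj(D)$. In $\mathfrak A_4$ or $\mathfrak S_4$, such a subgroup lies in the normal Klein four-group, and so in the commutator subgroup. As $\varepsilon$ is non-trivial on $P$, the character $\varepsilon|_D$ cannot factor through $\rproj(D)$. So $\varepsilon$ is non-trivial on the kernel of $\rproj$, and
\[
(\rproj,\varepsilon)\colon G\to H\times\{\pm1\}
\]
is surjective. By Chebotarev's theorem, each element of $H$ is the image of some $\Frob_p$ with $p\nmid N\ell$ and $\varepsilon(p)=1$. For any such $p$, the two elements of $\widetilde H$ above $\rproj(\Frob_p)$ are $\pm p^{-(k-1)/2}\rbar(\Frob_p)$. Their traces are $\pm a_p/p^{(k-1)/2}$, and the denominator lies in $\FF_\ell^\times$ because $k$ is odd.
\end{proof}

\subsection{Conclusion}

Suppose that $H$ is isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. For any $X\in\widetilde H$, the ratio $\zeta$ of the eigenvalues of $X$ has order at most $5$, so $(\tr X)^2=2+\zeta+\zeta^{-1}$ is a root of $\Phi$. Each $u_p$ with $p\nmid N\ell$ reduces to such a value, so (b) fails. The roots of $\Phi$ lie in $\FF_{\ell^2}$, so $\FF_\Lambda^+\subseteq\FF_{\ell^4}$ by Lemma~\ref{L:trace}, and (a) fails as well.

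Suppose that $H$ is conjugate to $\PGL_2(\FF)$. The traces of $\SL_2(\FF)$ show that $\FF\subseteq\FF_\Lambda^+$. A matrix with trace $1$ and non-square determinant $d\in\FF$ shows that $1/\sqrt d\in\FF_\Lambda^+$. So $[\FF_\Lambda^+:\FF_\ell]$ is even, and again (a) and (b) both fail.

Hence $H$ is conjugate to some $\PSL_2(\FF)$, and $\FF=\FF_\Lambda^+$ by Lemma~\ref{L:trace}. \qed

\section{Proof of Theorem~\ref{T:criterion}}\label{S:criterion}

This section is not used elsewhere. We assume only the hypothesis of Theorem~\ref{T:criterion}, and we count $0$ as a square.

\begin{lemma}\label{L:squares}
The group $\rproj(G)$ is conjugate to $\PSL_2(\FF_\lambda)$ if and only if $u_p$ is a square in $K_\lambda$ for all $p\nmid N\ell$.
\end{lemma}

\begin{proof}
The continuous function $u=(\tr\rho_\Lambda)^2/\det\rho_\Lambda$ on $G$ has the value $u_p$ at $\Frob_p$. By Chebotarev's theorem it takes values in the integers of $K_\lambda$. If the image is conjugate to $\PGL_2(\FF_\lambda)$, then a matrix with trace $1$ and non-square determinant yields a prime $p\nmid N\ell$ for which $u_p$ is a non-square modulo $\lambda$.

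Suppose that the image is conjugate to $\PSL_2(\FF_\lambda)$. Then all values of $u$ are squares modulo $\lambda$, so those that are units are squares in $K_\lambda$. Matrices $X,Y$ of determinant $1$ satisfy the classical identity $\tr XY^{-1}=\tr X\tr Y-\tr XY$. Squaring it gives
\[
2\tr X\tr Y\tr XY=(\tr X)^2(\tr Y)^2+(\tr XY)^2-(\tr XY^{-1})^2 .
\]
Taking for $X$ and $Y$ scalar multiples of $\rho_\Lambda(\sigma)$ and $\rho_\Lambda(\gamma)$, we find that $u(\sigma)u(\gamma)u(\sigma\gamma)$ is a square in $K_\lambda$ for all $\sigma,\gamma\in G$.

With $s=\#\FF_\lambda$, the proportion of elements of trace zero in $\PSL_2(\FF_\lambda)$ is $1/(s-1)$ if $s\equiv1\pmod4$ and $1/(s+1)$ otherwise; it is at most $1/4$. Given $\sigma$, we can thus choose $\gamma$ so that $u(\gamma)$ and $u(\sigma\gamma)$ are both units. They are then non-zero squares, and hence $u(\sigma)$ is a square.
\end{proof}

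\begin{lemma}\label{L:auxiliary}
Suppose that $\ell\nmid N$.
\begin{enumerate}[\upshape(i)]
\item If $r_\ell\neq0$, then $r_p\in r_\ell(K^\times)^2$ for some prime $p\nmid N\ell$.
\item We have $r_p\in(K^\times)^2$ for some prime $p\nmid N\ell$ that is a non-residue modulo $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero $r_p$ generate a finite subgroup of $K^\times/(K^\times)^2$, since $L/K$ is finite. A non-square of $K$ remains a non-square in infinitely many completions. So this subgroup injects into $\prod_{\mu\in T}K_\mu^\times/(K_\mu^\times)^2$ for some finite set $T$ of primes of $K$ not dividing $2\ell$.

For each $\mu\in T$ choose a prime $M$ of $E$ above it. Then $R_\mu:=(\tr\rho_M)^2/\varepsilon$ is a continuous function $G\to K_\mu$, and $\rho_M$ is unramified at $\ell$. For (i), let $\sigma$ be a Frobenius element at $\ell$ and put $r=r_\ell$. For (ii), let $\sigma$ be an element of inertia at $\ell$ whose image in $\Gal(\QQ(\zeta_\ell)/\QQ)=\FF_\ell^\times$ is a non-square, and put $r=4$. In both cases $R_\mu(\sigma)=r$ for all $\mu\in T$.

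By Chebotarev's theorem, there are arbitrarily large primes $p$ with $\Frob_p$ so close to $\sigma$ that the two agree on $\QQ(\zeta_\ell)$ and that $r_p=R_\mu(\Frob_p)$ lies in $r(K_\mu^\times)^2$ for all $\mu\in T$. By the choice of $T$, we then have $r_p\in r(K^\times)^2$.
\end{proof}

In case (i) of Theorem~\ref{T:criterion}, $p^{k-1}$ is a square in $K_\lambda$ for all $p\neq\ell$. By Lemma~\ref{L:squares}, the image is conjugate to $\PSL_2(\FF_\lambda)$ exactly when $r_p$ is a square in $K_\lambda$ for all $p\nmid N\ell$. By Lemma~\ref{L:auxiliary}(i), it is equivalent to require this for all $p\nmid N$, which says that $\lambda$ splits completely in $L$.

In case (ii), take $p$ as in Lemma~\ref{L:auxiliary}(ii). Then $p^{k-1}$ is a non-square in $\FF_\lambda$, so $u_p=r_p/p^{k-1}$ is a non-square in $K_\lambda$. By Lemma~\ref{L:squares}, the image is conjugate to $\PGL_2(\FF_\lambda)$. \qed

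\section{The two examples}

\subsection{Bases of theta products}

Let $(N,\varepsilon)$ be $\big(32,\leg{-4}{\cdot}\big)$ or $\big(160,\leg{-20}{\cdot}\big)$, and let $S_N$ be the new subspace of $S_3(N,\varepsilon)$.

For $M\in\{N/4,N/2,N\}$, the dimension formula of Cohen and Oesterl\'e \cite{CO} says that $\dim S_3(M,\varepsilon)$ is one sixth of the index of $\Gamma_0(M)$ minus half of its number of cusps. This gives $0,1,4$ for $M=8,16,32$, and $8,18,40$ for $M=40,80,160$. Hence
\[
\dim S_{32}=4-2\cdot1+0=2\qquad\text{and}\qquad\dim S_{160}=40-2\cdot18+8=12.
\]

Write $\eta_d=\eta(d\tau)$, where $\eta$ is Dedekind's function. We use the theta series of Gauss and Jacobi
\begin{align*}
h&=\sum_{n\geq1}\leg{-4}{n}nq^{n^2}=\eta_8^3, & A&=\sum_{n\in\ZZ}q^{4n^2}=\frac{\eta_8^5}{\eta_4^2\eta_{16}^2},\\
B&=\sum_{n\geq1\text{ odd}}q^{n^2}=\frac{\eta_{16}^2}{\eta_8}, & C&=\sum_{n\in\ZZ}(-1)^nq^{4n^2}=\frac{\eta_4^2}{\eta_8}.
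\end{align*}
Let $h_5,A_5,B_5,C_5$ be the same series with $q$ replaced by $q^5$. Multiplying out gives the following coefficients of $q^n$. The products in the first table involve only exponents $n\equiv1\pmod4$, and those in the second only $n\equiv3\pmod4$.
\[
\begin{array}{l|rrrrrr|r}
n&1&5&9&13&17&21&81\\ \hline
hA^2C_5&1&4&1&-12&-8&6&-13\\
hAA_5C&1&0&-7&0&16&2&3\\
hA_5^2C_5&1&0&-3&0&0&2&15\\
h_5A^2C&0&1&2&-4&-8&6&-54\\
h_5AA_5C_5&0&1&2&0&0&2&-14\\
h_5A_5^2C&0&1&-2&0&0&2&-26
\end{array}
\]
\[
\begin{array}{l|rrrrrr|rr}
n&3&7&11&15&19&23&27&63\\ \hline
hB^2C_5&1&0&-1&0&-5&-2&4&2\\
hBB_5C&0&1&-2&-2&4&-1&6&-11\\
hB_5^2C_5&0&0&1&0&-3&0&0&0\\
h_5B^2C&0&1&-2&2&-4&3&-2&-7\\
h_5BB_5C_5&0&0&1&0&1&0&0&0\\
h_5B_5^2C&0&0&0&1&-2&0&0&0
\end{array}
\]

\begin{lemma}\label{L:basis}
The products $hA^2C$ and $hB^2C$ form a basis of $S_{32}$. The twelve tabulated products form a basis of $S_{160}$.
\end{lemma}

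\begin{proof}
The first six columns of each table form an invertible matrix, and $hA^2C$ and $hB^2C$ begin with $q$ and $q^3$. So each family is linearly independent and has the right size. It remains to show that each product $g=\prod_d\eta_d^{e_d}$ lies in $S_N$. Note that every $d$ that occurs divides $N/2$.

An eta quotient $\prod_{d\mid N}\eta_d^{e_d}$ of weight $3$ transforms under $\Gamma_0(N)$ with the Kronecker character of $-\prod_dd^{e_d}$, provided that $\sum_dde_d/24$ and $m:=\sum_dNe_d/(24d)$ are integers \cite[Theorem 1.64]{Ono}. The first sum is the leading exponent of $g$, an integer. The factors $A,B,A_5,B_5$ contribute $0$ to $m$. For $N=32$, each of $h,C$ contributes $1/2$. For $N=160$, each of $h,C$ contributes $5/2$ and each of $h_5,C_5$ contributes $1/2$. So $m$ is always an odd integer. Up to squares, each of $h,A,B,C$ contributes $2$ to $\prod_dd^{e_d}$, and each of $h_5,A_5,B_5,C_5$ contributes $10$; the character is therefore $\varepsilon$. Theta series are holomorphic at the cusps and $h,h_5$ vanish there, so $g\in S_3(N,\varepsilon)$.

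Since $\varepsilon$ is real of conductor $N/8$, the old subspace is $U+wU$, where $U=\{\phi(2\tau):\phi\in S_3(N/2,\varepsilon)\}$ and $w$ is the Fricke operator of level $N$. The substitution $\tau\mapsto\tau+1/2$ preserves the Petersson product and fixes each element of $U$, so a form with only odd exponents is orthogonal to $U$. This applies to $g$. It also applies to $wg$, which is a constant multiple of $\prod_d\eta_{N/d}^{e_d}\in q^m\ZZ[[q^2]]$. As $w$ is unitary and $w^2$ is scalar, $g$ is orthogonal to $U+wU$.
\end{proof}

\subsection{The newform of \S\ref{SS:32}}\label{SS:ex32}

We have $hA^2C=q+2q^5-7q^9+\cdots$ and $hB^2C=q^3-2q^7+\cdots$. By Lemma~\ref{L:basis}, a newform in $S_{32}$ is of the form
\[
f=hA^2C+a_3\,hB^2C.
\]
So $a_5=2$, and the Hecke relation $a_9=a_3^2+9$ gives $a_3^2=-16$. Moreover $a_p\in\ZZ$ for all $p\equiv1\pmod4$, so $\FF_\Lambda^+=\FF_\ell$. We have $u_3=16/9$ and $u_5=4/25$, and
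\[
\Phi(u_3)=\frac{16\cdot7\cdot(-2)\cdot(-20)\cdot(-95)}{9^6},\qquad
\Phi(u_5)=\frac{4\cdot(-21)\cdot(-46)\cdot(-96)\cdot341}{25^6}.
\]
Let $\ell\geq11$. Condition (b) of Theorem~\ref{T:main} holds with $p=3$ if $\ell\neq19$, and with $p=5$ if $\ell=19$. Thus $\rproj(G)\cong\PSL_2(\FF_\ell)$, which completes the proof of Theorem~\ref{T:prime}. \qed

\subsection{The newform of \S\ref{SS:160}}\label{SS:ex160}

Let $f$ be any newform in $S_{160}$. The tables show that all twelve basis elements, and therefore $f$, satisfy
\[
a_{81}=44a_1+3a_9-10a_{21}\qquad\text{and}\qquad a_{27}+2a_{63}=8a_3-16a_7.
\]
Put $a=a_3$ and $c=a_7$, and note that $\varepsilon(3)=\varepsilon(7)=1$. The Hecke relations give
\[
a_9=a^2-9,\quad a_{27}=a^3-18a,\quad a_{81}=a^4-27a^2+81,\quad a_{21}=ac,\quad a_{63}=(a^2-9)c.
\]
The two linear relations become
\begin{equation}\label{E:ac}
10ac=-a^4+30a^2-64\qquad\text{and}\qquad a^3+2ca^2-26a-2c=0.
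\end{equation}
Multiplying the second equation by $5a$ and substituting the first, we obtain
\begin{equation}\label{E:sextic}
0=a^6-36a^4+224a^2-64=(a^3+2a^2-16a+8)(a^3-2a^2-16a-8).
\end{equation}
So $a=\pm2b$, where $b$ is a root of $x^3+x^2-4x+1$. This cubic has discriminant $13^2$ and is the minimal polynomial of the Gaussian period $\zeta_{13}+\zeta_{13}^{-1}+\zeta_{13}^5+\zeta_{13}^{-5}$. Hence $\QQ(a)$ is the cubic subfield of $\QQ(\zeta_{13})$.

\begin{lemma}\label{L:field}
We have $a_p\in\QQ(a)$ for every prime $p$ with $\varepsilon(p)=1$.
\end{lemma}

\begin{proof}
For $p\nmid N$, the adjoint of $T_p$ is $\varepsilon(p)T_p$, so $\overline{a_p}=\varepsilon(p)a_p$. It thus suffices to show that the inclusion $\QQ(a)\subseteq E\cap\RR$ is an equality.

Twisting by $\leg{-4}{\cdot}$ fixes the products in the first table and negates those in the second. So the twist $f^*$ of $f$ is again a newform in $S_{160}$, with coefficient field $E$. It is not a Galois conjugate of $f$, since $a$ and $-a$ have different minimal polynomials. The conjugates of $f$ and $f^*$ are therefore $2[E:\QQ]$ distinct newforms in $S_{160}$, and so $[E:\QQ]\leq6$.

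If $E\cap\RR\neq\QQ(a)$, then $E$ is real of degree $6$, and these conjugates span $S_{160}$. Since $\varepsilon(11)=-1$, we would have $a_{11}=0$, and the coefficient of $q^{11}$ would vanish on all of $S_{160}$. The second table shows that it does not.
\end{proof}

Now let $\ell\equiv\pm2,\pm3,\pm4,\pm6\pmod{13}$ be an odd prime. These are the non-cubes modulo $13$, so $\ell$ is inert in $\QQ(a)$ and both cubics in (\ref{E:sextic}) are irreducible modulo $\ell$. Lemma~\ref{L:field} gives $\FF_\Lambda^+\subseteq\FF_{\ell^3}$.

If $\ell\neq3$, then $\FF_\Lambda^+$ contains the reduction of $a$, which is not in $\FF_\ell$. If $\ell=3$, it contains the reduction of $c$. Were this in $\FF_3$, then by (\ref{E:ac}) the minimal polynomial of $a$ modulo $\Lambda$ would be $x^3+2cx^2-26x-2c$. Comparing linear coefficients with (\ref{E:sextic}) would give $26\equiv16\pmod3$, which is false.

So $\FF_\Lambda^+=\FF_{\ell^3}$ in all cases, and $\rproj(G)\cong\PSL_2(\FF_{\ell^3})$ by Theorem~\ref{T:main}. This proves Theorem~\ref{T:cube}. \qed

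\end{document}
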